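\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}

\title[Sums of $k$ points by a third moment]
{On the sums of $k$ points in finite fields:\\ a short proof by a third moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $E\subset\F_q^d$, let $\Delta_k(E)$ be the set of values taken by
$x_1^2+\cdots+x_d^2$ on sums of $k$ points of $E$. Covert, Koh and Pi
used restriction estimates for spheres to show that, for even $d\ge4$,
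one has $|\Delta_3(E)|,|\Delta_4(E)|\ge cq$ at exponents slightly below
$(d+1)/2$. We give a short proof of their theorems in a stronger form:
if $d$ is even, $k\ge2$ and $|E|\ge 3q^{\frac d2+\frac13}$, then
$|\Delta_k(E)|\ge q/5$. This exponent is known from work of Zhang and of
Ham and Tran. We keep Zhang's cubic moment and remove the linear and
semidefinite programming built around it. The proof needs only the
quadratic Gauss sum, the Plancherel theorem, and the fact that a
quadratic equation has at most two roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of an odd prime, and write
$\|\bx\|=x_1^2+\cdots+x_d^2$ for $\bx\in\F_q^d$. The distance set of
$E\subset\F_q^d$ is
\[
\Delta(E)=\{\|\bx-\by\| : \bx,\by\in E\}.
\]
Its study began with Bourgain, Katz and Tao \cite{BKT}, and the
Erd\H{o}s--Falconer problem asks how large $E$ must be to force
$|\Delta(E)|\ge cq$. Iosevich and Rudnev \cite{IR} proved that
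$|E|\ge Cq^{(d+1)/2}$ is enough. For odd $d$ their exponent is in general
best possible \cite{HIKR}. For even $d$ the expected exponent is $d/2$,
and $4/3$ was obtained for $d=2$ in \cite{CEHIK}.

Covert, Koh and Pi \cite{CKP} replaced differences of two points by sums
of $k$ points. They introduced the $k$-resultant magnitude set
\[
\Delta_k(E)=\{\|\bx_1+\cdots+\bx_k\| : \bx_1,\dots,\bx_k\in E\}
\]
and raised the following question.

\begin{question}
For which exponents $\beta$ does $|E|\ge Cq^\beta$ imply
$|\Delta_k(E)|\ge cq$, with $C,c>0$ independent of $q$?
\end{question}

They conjectured that $\beta=d/2$ is admissible when $d$ is even, and
they showed that one can go below $(d+1)/2$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CKP}}]\label{T:CKP}
Let $d\ge4$ be even and $\varepsilon>0$. There are positive constants
$C,C_\varepsilon,c$, independent of $q$, such that for every
$E\subset\F_q^d$ the following hold.
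\begin{enumerate}
\item If $d\in\{4,6\}$ and $|E|\ge Cq^{\frac{d+1}2-\frac1{6d+2}}$, then
$|\Delta_3(E)|\ge cq$.
\item If $d\ge8$ and $|E|\ge Cq^{\frac{d+1}2-\frac1{6d+2}}$, then
$|\Delta_4(E)|\ge cq$.
\item If $d\ge8$ and
$|E|\ge C_\varepsilon q^{\frac{d+1}2-\frac1{9d-18}+\varepsilon}$, then
$|\Delta_3(E)|\ge cq$.
\end{enumerate}
\end{theorem}

Their proof rests on the $L^4$ extension theorem for spheres of Iosevich
and Koh \cite{IK}, combined with interpolation. In \cite{CKP2} they
removed the $\varepsilon$ and allowed the $k$ points to come from
different sets.

More recently, Zhang \cite{Zh} reached the exponent $\frac d2+\frac13$
for $\Delta(E)$ in every even dimension, by Delsarte's linear programming
method. Ham and Tran \cite[Corollary 1.4]{HT} extended this to distances
between two sets by a semidefinite version of the method. Their result
implies Theorem~\ref{T:CKP}, and it is the simplest earlier route to that
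theorem known to us. In other directions, Pham, Shen and Xue \cite{PSX}
reduced the distance problem in even dimensions to the plane. Pham and
Xue \cite{PX} proved the sharp $L^2$ extension theorem for spheres in
even dimensions, using Hecke operators, and deduced that almost all
pinned distances occur above the exponent $\frac d2+\frac13$.

\subsection{Statement of results}
The purpose of this note is to prove Theorem~\ref{T:CKP} by one direct
computation. For $E,F\subset\F_q^d$ put
\[
\Delta_2(E,F)=\{\|\bx+\by\| : \bx\in E,\ \by\in F\},
\]
so that $\Delta(E)=\Delta_2(E,-E)$.

\begin{theorem}\label{T:two}
Let $d\ge2$ be even and $C>1$. If $E,F\subset\F_q^d$ satisfy
$|E||F|\ge C^2q^{d+\frac23}$, then
\[
|\Delta_2(E,F)\cup\{0\}|\ge\frac q2\left(1-\frac1{(C-1)^3}\right).
\]
\end{theorem}

\begin{theorem}\label{T:k}
Let $d\ge2$ be even and $k\ge2$. If $E\subset\F_q^d$ satisfies
$|E|\ge3q^{\frac d2+\frac13}$, then $|\Delta_k(E)|\ge q/5$. In
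particular, Theorem~\ref{T:CKP} holds with $C=C_\varepsilon=3$ and
$c=1/5$.
\end{theorem}

The idea is that a nonnegative function whose third central moment is
nearly zero cannot vanish on much more than half of its domain. We apply
this to the number of solutions of $\|\bx+\by\|=t$, viewed as a function
of $t$.

\begin{remark}
Neither the exponent $\frac d2+\frac13$ nor the proportion $\frac12$ is
new. Expanding the counting function in Kloosterman sums goes back to
\cite{IR}. The use of the third moment of these sums, together with a
one-sided cubic inequality, is due to Zhang
\cite[Lemmas 2.3 and 2.5]{Zh}.

Our contribution is the way these ingredients are joined. In \cite{Zh}
and \cite{HT}, the moment estimates are turned into a dual certificate by
the minimax theorem. The certificate is then tested against Delsarte
inequalities, or against positive semidefinite Gram matrices, and pairs
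at distance zero need a separate estimate. We observe that the Plancherel
theorem already bounds the $\ell^1$ norm of the coefficients in the
Kloosterman expansion, and that nothing else about their size or sign is
needed. The third moment of the counting function can therefore be
estimated directly. This removes the minimax theorem, the positivity
constraints, the second moment identities and the count of zero
distances. As in \cite{Zh}, no restriction theorem or Weil bound is used.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{S2} expands the counting function, Section~\ref{S3} bounds a
third moment, and Section~\ref{S4} combines the two. The only outside
result we use is the classical Gauss sum formula \eqref{E:gauss}.

\section{Discrete Fourier analysis and a related lemma}\label{S2}

\subsection{Discrete Fourier analysis}
Fix a nontrivial additive character $\chi$ of $\F_q$. Orthogonality says
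that $\sum_{t\in\F_q}\chi(at)$ equals $q$ for $a=0$ and vanishes
otherwise. For $E\subset\F_q^d$ set
$\widetilde E(\bm)=\sum_{\bx\in E}\chi(-\bm\cdot\bx)$. Orthogonality
gives the Plancherel theorem
\begin{equation}\label{E:planch}
\sum_{\bm\in\F_q^d}|\widetilde E(\bm)|^2=q^d|E|.
\end{equation}
Let $\eta$ be the quadratic character of $\F_q^*=\F_q\setminus\{0\}$, and
let $G=\sum_{u\in\F_q}\chi(u^2)$. By \cite[Theorems 5.12 and 5.33]{LN},
\begin{equation}\label{E:gauss}
G^2=\eta(-1)q,\qquad
\sum_{u\in\F_q}\chi(au^2)=\eta(a)G\quad(a\in\F_q^*).
\end{equation}
Hence, for even $d$,
\begin{equation}\label{E:even}
\sum_{\bm\in\F_q^d}\chi(a\|\bm\|)=G^d=\pm q^{d/2}
\qquad\text{for every }a\in\F_q^*.
\end{equation}
This is the only place where the parity of $d$ matters.

For $r,t\in\F_q$ define the Kloosterman sum
\[
K_r(t)=\sum_{s\in\F_q^*}\chi\Big(\frac rs-st\Big).
\]
The substitution $s\mapsto-s$ shows that it is real. By orthogonality,
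\begin{equation}\label{E:K}
\sum_{t\in\F_q}K_r(t)=0,\qquad
K_0(t)=-1\quad(t\ne0),\qquad
K_r(0)=-1\quad(r\ne0).
\end{equation}

\subsection{Expansion of the counting function}
For nonempty $E,F\subset\F_q^d$ and $t\in\F_q$, let
\[
\mu(t)=\frac{|\{(\bx,\by)\in E\times F:\|\bx+\by\|=t\}|}{|E||F|}.
\]
Thus $\mu\ge0$, $\sum_t\mu(t)=1$, and the support of $\mu$ is
$\Delta_2(E,F)$.

\begin{lemma}\label{L:expand}
Let $d$ be even and put $\delta=q^{d/2}(|E||F|)^{-1/2}$. There is a
function $w:\F_q\to\mathbb R$ with $\sum_r|w(r)|\le\delta$ such that
\[
q\mu(t)=1+\sum_{r\in\F_q}w(r)K_r(t)\qquad\text{for all }t\in\F_q.
\]
\end{lemma}

\begin{proof}
Define
\[
w(r)=\frac1{G^d|E||F|}\sum_{\bm:\ \|\bm\|=-4r}
\widetilde E(\bm)\widetilde F(\bm).
\]
This is real, because $G^d$ is real and $\bm\mapsto-\bm$ conjugates the
summand. The Cauchy--Schwarz inequality and \eqref{E:planch} give
\[
\sum_r|w(r)|\le\frac{q^d(|E||F|)^{1/2}}{q^{d/2}|E||F|}=\delta.
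\]
For $s\ne0$ and $\bz\in\F_q^d$, completing the square gives
\[
s\|\bz\|-\frac{\|\bm+2s\bz\|}{4s}=-\bm\cdot\bz-\frac{\|\bm\|}{4s}.
\]
Apply $\chi$ and sum over $\bm$. By \eqref{E:even},
\[
G^d\,\chi(s\|\bz\|)
=\sum_{\bm\in\F_q^d}\chi(-\bm\cdot\bz)\,\chi\Big(-\frac{\|\bm\|}{4s}\Big).
\]
Now take $\bz=\bx+\by$ and average over $(\bx,\by)\in E\times F$ to get
\[
\sum_{u\in\F_q}\mu(u)\chi(su)=\sum_{r\in\F_q}w(r)\chi(r/s)\qquad(s\ne0).
\]
For $s=0$ the left side equals $1$. Multiplying by $\chi(-st)$ and
summing over $s\in\F_q$ proves the lemma.
\end{proof}

\section{The third moment of Kloosterman sums}\label{S3}

The next estimate is essentially \cite[Lemma 2.3]{Zh}, and the case
$a=b=c$ is classical (see \cite[\S4.4]{Iw}). We include the proof.

\begin{lemma}\label{L:cubic}
For $a,b,c\in\F_q^*$ we have
\[
\Big|\sum_{t\in\F_q}K_a(t)K_b(t)K_c(t)\Big|\le2q^2.
\]
\end{lemma}

\begin{proof}
Summing first over $t$, we find that the sum equals
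\[
q\sum_{\substack{s_1,s_2,s_3\in\F_q^*\\ s_1+s_2+s_3=0}}
\chi\Big(\frac a{s_1}+\frac b{s_2}+\frac c{s_3}\Big)
=q\sum_{u\ne0,-1}\ \sum_{\lambda\ne0}
\chi\Big(\lambda\Big(a+\frac bu-\frac c{1+u}\Big)\Big),
\]
where $\lambda=1/s_1$ and $u=s_2/s_1$. The inner sum is $q-1$ if
$au^2+(a+b-c)u+b=0$, and it is $-1$ otherwise. Since $a\ne0$, the first
case occurs for $n\le2$ of the $q-2$ values of $u$. The total is
$q(nq-q+2)$, which has absolute value at most $q(q+2)\le2q^2$.
\end{proof}

\section{Proofs of the main theorems
(Theorems \ref{T:two} and \ref{T:k})}\label{S4}

\subsection{Proof of Theorem \ref{T:two}}
Take $w$ and $\delta$ from Lemma~\ref{L:expand}. The hypothesis
$|E||F|\ge C^2q^{d+2/3}$ says that $\delta\le C^{-1}q^{-1/3}$. Put
\[
\alpha=1-w(0),\qquad h(t)=\sum_{r\ne0}w(r)K_r(t).
\]
Then $h$ is real and $\alpha\ge1-1/C>0$. By \eqref{E:K} and
Lemma~\ref{L:cubic},
\begin{equation}\label{E:moments}
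\sum_{t\in\F_q}h(t)=0,\qquad
\sum_{t\in\F_q}h(t)^3\le2q^2\Big(\sum_{r\ne0}|w(r)|\Big)^3\le\frac{2q}{C^3}.
\end{equation}
By Lemma~\ref{L:expand} and \eqref{E:K},
\[
h(t)+\alpha=q\mu(t)\quad(t\ne0),\qquad
h(0)+\alpha=1-\sum_{r\in\F_q}w(r)>0.
\]
So $h\ge-\alpha$ everywhere, with equality outside
$D=\Delta_2(E,F)\cup\{0\}$. Therefore the function
\[
(h-\alpha)^2(h+2\alpha)=h^3-3\alpha^2h+2\alpha^3
\]
is nonnegative on $\F_q$ and equals $4\alpha^3$ outside $D$. Summing it
over $\F_q$ and using \eqref{E:moments}, we obtain
\[
4\alpha^3(q-|D|)\le\frac{2q}{C^3}+2\alpha^3q.
\]
Since $\alpha C\ge C-1$, it follows that
\[
|D|\ge\frac q2\left(1-\frac1{(\alpha C)^3}\right)
\ge\frac q2\left(1-\frac1{(C-1)^3}\right).
\]
This proves Theorem~\ref{T:two}. \qed

\subsection{Proof of Theorem \ref{T:k}}
Suppose $|E|\ge3q^{\frac d2+\frac13}$. Fix $\bz\in E$ and let
$F=E+(k-2)\bz$. Then $|F|=|E|$ and $\Delta_2(E,F)\subset\Delta_k(E)$.
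Theorem~\ref{T:two} with $C=3$ gives
$|\Delta_k(E)\cup\{0\}|\ge7q/16$. As $\Delta_k(E)$ is nonempty,
\[
|\Delta_k(E)|\ge\frac12\,|\Delta_k(E)\cup\{0\}|\ge\frac{7q}{32}>\frac q5.
\]
Finally, $\frac d2+\frac13=\frac{d+1}2-\frac16$, while
$\frac1{6d+2}\le\frac1{26}$ for $d\ge4$ and $\frac1{9d-18}\le\frac1{54}$
for $d\ge8$. Thus each of the three hypotheses in Theorem~\ref{T:CKP},
with $C=C_\varepsilon=3$, implies $|E|\ge3q^{\frac d2+\frac13}$, and all
three conclusions hold with $c=1/5$. \qed

\begin{remark}
The same deduction applies to sets $E_1,\dots,E_k$ with
$\prod_j|E_j|\ge(3q^{\frac d2+\frac13})^k$. The sizes of the two largest
sets have product at least $9q^{d+\frac23}$. Fixing one point in each of
the other sets, we see that $\|\bx_1+\cdots+\bx_k\|$, with
$\bx_j\in E_j$, takes at least $q/5$ values. This recovers the main
theorem of \cite{CKP2}. Taking $E_j=\pm E$ covers every choice of signs
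in $\|\bx_1\pm\cdots\pm\bx_k\|$.
\end{remark}

\end{document}
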